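\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\Fav}{\operatorname{Fav}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Vitushkin's conjecture and its quantitative form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is unknown whether a compact planar set with positive Favard length must have positive analytic capacity. We do not decide this question, but we prove that it is equivalent to the apparently stronger inequality
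$$\gamma(E)\geq c\,\Fav(E).$$
Moreover, if it fails, then it fails for a subset of the unit disc whose projections have almost full length in every direction, and which comes arbitrarily close both to having finite length and to having uniformly large Favard length. The same construction shows, unconditionally, that a set with these properties need not carry any measure of linear growth with finite Jones square function. The equivalence extends to the capacities of the signed Riesz kernels in all dimensions and codimensions.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the open half of Vitushkin's conjecture. We begin with the definitions. The {\em analytic capacity} of a compact set $E\subset\C$ is
$$\gamma(E)=\sup\,\lim_{z\to\infty}|z\,f(z)|,$$
where $f$ ranges over the analytic functions on $\C\setminus E$ which vanish at infinity and are bounded by $1$. By a theorem of Ahlfors \cite{Ahlfors}, the sets of zero analytic capacity are exactly the removable sets for bounded analytic functions. The {\em Favard length} of a $\sigma$-compact set $E\subset\C$ is
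$$\Fav(E)=\int_0^\pi|P_\theta E|\,d\theta,$$
where $P_\theta$ is the orthogonal projection onto $e^{i\theta}\R$ and $|\cdot|$ is length. Equivalently, $\Fav(E)$ is the measure of the set of lines which meet $E$.

Vitushkin conjectured that $\gamma$ and $\Fav$ vanish on the same compact sets. For sets of finite length this is true, by the Besicovitch projection theorem and the work of Calder\'on \cite{Calderon} and David \cite{David}. In general it is false, by a result of Mattila \cite{Mattila}, and Jones and Murai \cite{JM} found a non-removable set with zero Favard length. The implication
\begin{equation}\label{qual}
\Fav(E)>0\quad\Longrightarrow\quad\gamma(E)>0
\end{equation}
remains open. See \cite{CDD} and \cite{Tolsa-icm} for recent accounts.

Chang and Tolsa \cite{CT} proved that $\gamma(E)>0$ if $E$ carries a nonzero measure $\mu$ with $\int_I\|P_\theta\mu\|_2^2\,d\theta<\infty$ for some interval $I$. Their estimate supports the inequality
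\begin{equation}\label{quant}
\gamma(E)\geq c\,\Fav(E),
\end{equation}
which they raise as a question, and which is also conjectured in \cite{Ivanov}. D\k{a}browski \cite{Dabrowski} proved that $\gamma(E)\gtrsim\diam(E)$ if $E$ has {\em uniformly large Favard length}, that is, if $\Fav(E\cap B(x,r))\gtrsim r$ for all $x\in E$ and $0<r<\diam(E)$. Besides \eqref{qual}, he asks whether $\Fav(E)\geq t\diam(E)$ implies $\gamma(E)\geq c(t)\diam(E)$. In \cite{CDD} and \cite{Dabrowski} the quantitative statements are presented as strengthenings of \eqref{qual}.

We neither prove nor disprove \eqref{qual}. We show that all these questions are the same question, and that it is already contained in a very special case. To describe this case, let $\ve\in(0,1)$, and let $\psi:(0,1)\to(0,\infty)$ be any function with $\psi(r)\to\infty$ as $r\to0$. We say that a compact set $E\subset\overline B(0,1)$ is an {\em $(\ve,\psi)$-set} if:
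\begin{itemize}
\item[(P1)] $|P_\theta E|\geq 2(1-\ve)$ for every $\theta\in[0,\pi)$.
\item[(P2)] For all small $r$, the set $E$ can be covered by at most $\psi(r)/r$ closed balls of radius $r$.
\item[(P3)] There is a set $J$ of non-negative integers, with $\#\{j\in J:2^{-j}\geq r\}\leq\psi(r)$ for all small $r$, such that
$$\Fav\bigl(E\cap\overline B(x,2^{-j})\bigr)\geq c_0\,2^{-j}\quad\mbox{for all $x\in E$ and all $j\geq0$, $j\notin J$.}$$
\end{itemize}
Here $c_0>0$ is an absolute constant, fixed in Section \ref{seciter}. Our main result is the following dichotomy.

\begin{theorem}\label{teo1}
Exactly one of the following statements is true.
\begin{itemize}
\item[(i)] There is $c>0$ such that $\gamma(E)\geq c\,\Fav(E)$ for all compact $E\subset\C$.
\item[(ii)] For every $\ve$ and every $\psi$ there is an $(\ve,\psi)$-set $E$ with $\gamma(E)=0$.
\end{itemize}
\end{theorem}

Observe that $\psi$ may grow as slowly as we wish. If $\psi$ were bounded, (P2) would say that $E$ has finite length, and (P3) that $E$ has uniformly large Favard length. Either of these, together with (P1), implies $\gamma(E)>0$. So to relax these two known theorems by an arbitrarily small amount, even for sets which satisfy both relaxed hypotheses and have large projections in all directions, is as hard as proving \eqref{quant}. On the other hand, to disprove \eqref{qual} it is enough to find compact sets for which the ratio $\Fav/\gamma$ is unbounded.

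The theorem also allows us to restate the conjecture without mentioning capacity. Below, $\CC_*\nu$ is the maximal Cauchy transform of $\nu$, and $R(z_1,z_2,z_3)$ is the radius of the circle through three points. We write $d\ell=d\theta\,dt$ for the invariant measure on the lines $\ell=P_\theta^{-1}(te^{i\theta})$.

\begin{coro}\label{coro1}
The following statements are equivalent.
\begin{itemize}
\item[(a)] Every compact set with positive Favard length has positive analytic capacity.
\item[(b)] There is $c>0$ such that $\gamma(E)\geq c\,\Fav(E)$ for all compact $E\subset\C$.
\item[(c)] There is $C$ such that, for every polynomial $p$ of degree $N\geq1$ and every $\lambda>0$,
$$\Fav\bigl(\{z:|p'(z)/p(z)|>\lambda\}\bigr)\leq C\,N/\lambda.$$
\item[(d)] For every finite complex measure $\nu$ in $\C$, the function $\CC_*\nu$ is bounded on almost every line.
\item[(e)] There is $C$ such that, for every Borel set of lines $\LL$ and every bounded Borel map $z:\LL\to\C$ with $z(\ell)\in\ell$,
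$$\iiint_{\LL^3}\frac{d\ell_1\,d\ell_2\,d\ell_3}{R\bigl(z(\ell_1),z(\ell_2),z(\ell_3)\bigr)^2}\leq C\int_\LL d\ell.$$
\end{itemize}
\end{coro}

Concerning (c), Anderson and Eiderman \cite{AE} proved that the Hausdorff content of the same level set is at most $CN\sqrt{\log N}/\lambda$ for $N\geq2$, and that this is sharp. Thus the conjecture says precisely that the factor $\sqrt{\log N}$ disappears for the average projection.

\vspace{2mm}

Our construction also has an unconditional consequence. For a measure $\mu$ in $\C$, set
$$\Theta_\mu(x,r)=\frac{\mu(B(x,r))}r,\qquad
\beta_\mu(x,r)^2=\inf_L\frac1r\int_{B(x,r)}\Bigl(\frac{\dist(y,L)}r\Bigr)^2d\mu(y),$$
where $L$ ranges over all lines. By the results of Tolsa \cite{Tolsa-sem} and Azzam and Tolsa \cite{AT}, we have $\gamma(E)>0$ if and only if $E$ carries a nonzero measure with $\Theta_\mu$ bounded and
\begin{equation}\label{JW}
\int_0^1\beta_\mu(x,r)^2\,\Theta_\mu(x,r)\,\frac{dr}r<\infty\qquad\mbox{for $\mu$-a.e.\ $x$.}
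\end{equation}
If $E$ has finite length and positive Favard length, then it meets a Lipschitz graph in positive length, and so it carries such a measure even when the factor $\Theta_\mu$ is deleted from \eqref{JW}. It is tempting to attack \eqref{qual} by proving this stronger conclusion in general. The next theorem shows that it is false.

\begin{theorem}\label{teo2}
For every $\ve$ and every $\psi$ there is an $(\ve,\psi)$-set $E$ such that every finite Borel measure $\mu$ supported on $E$ satisfies
$$\sup_{r>0}\Theta_\mu(x,r)+\int_0^1\beta_\mu(x,r)^2\,\frac{dr}r=\infty\qquad\mbox{for $\mu$-a.e.\ $x$.}$$
\end{theorem}

Theorem \ref{teo1} extends to higher dimensions. For integers $0<n<d$ and compact $E\subset\R^d$, let $\Gamma_{d,n}(E)$ be the supremum of $|\langle T,1\rangle|$ over the real distributions $T$ supported on $E$ with $\bigl\|\frac{x}{|x|^{n+1}}*T\bigr\|_\infty\leq1$. For $n=d-1$ this is the Lipschitz harmonic capacity. Let
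$$\Fav_n(E)=\int_{G(d,n)}|P_VE|\,d\gamma_{d,n}(V),$$
where $\gamma_{d,n}$ is the invariant probability measure on the Grassmannian $G(d,n)$, and $|\cdot|$ is Lebesgue measure in $V$. We define $(\ve,\psi)$-sets in $\R^d$ as before, with the following changes. In (P1) we ask that $|P_VE|\geq(1-\ve)\,\omega_n$ for all $V\in G(d,n)$, where $\omega_n$ is the volume of the unit ball of $\R^n$. In (P2) we allow $\psi(r)/r^n$ balls. In (P3) we ask that $\Fav_n(E\cap\overline B(x,2^{-j}))\geq c_0\,2^{-jn}$, with $c_0=c_0(d)$.

\begin{theorem}\label{teo3}
Let $0<n<d$. Either there is $c>0$ such that $\Gamma_{d,n}(E)\geq c\,\Fav_n(E)$ for all compact $E\subset\R^d$, or for every $\ve$ and $\psi$ there is an $(\ve,\psi)$-set $E$ with $\Gamma_{d,n}(E)=0$.
\end{theorem}

The three theorems follow from one statement about abstract capacities, Proposition \ref{propmain}. Its proof has two steps. In the first one we take a set whose Favard length is much larger than its capacity, and we scatter many tiny copies of it at random in the unit ball. Their capacities at most add up, while their projections cover almost the whole projection of the ball, simultaneously in all directions. The use of random copies to pass from a qualitative statement to an inequality goes back to Stein's maximal principle \cite{Stein}. Statements (c) and (d) above are an instance of that pattern.

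In the second step we iterate, in order to obtain a compact set whose capacity is exactly zero. Between consecutive stages we replace the set by the $n$-skeleton of a fine grid, as is done for Favard length in \cite{Dabrowski}, and then we leave it unchanged over a long range of scales. This gives (P2) and (P3). For Theorem \ref{teo2}, the initial sets come from the lower bound of Bateman and Volberg \cite{BV} for the Favard length of the four-corner Cantor set.

\section{Notation and preliminaries}

\subsection{Generalities}
The notation $a\lesssim b$ means that $a\leq Cb$ for a constant $C$ depending at most on the dimension, and $a\approx b$ means $a\lesssim b\lesssim a$. We write $B=\overline B(0,1)$. For a compact set $F$, we denote its closed $\eta$-neighborhood by $F(\eta)$. A set is {\em $\rho$-separated} if its distinct points are at distance larger than $\rho$. In the plane, $\Fav=\pi\Fav_1$.

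We will use McDiarmid's inequality \cite{McD}. If $Z$ is a function of $m$ independent random variables, and changing one of them changes $Z$ by at most $b$, then
\begin{equation}\label{mcd}
\mathbb P\bigl(Z\geq\mathbb EZ+t\bigr)\leq\exp\Bigl(-\frac{2t^2}{mb^2}\Bigr)\qquad\mbox{for all $t>0$.}
\end{equation}

\subsection{The Cauchy transform and analytic capacity}
For a finite complex measure $\nu$ in $\C$, set
$$\CC\nu(z)=\int\frac{d\nu(w)}{z-w},\qquad\CC_\delta\nu(z)=\int_{|z-w|>\delta}\frac{d\nu(w)}{z-w},\qquad\CC_*\nu=\sup_{\delta>0}|\CC_\delta\nu|.$$
The function $\CC_*\nu$ is lower semicontinuous. For a finite positive measure $\mu$, let $\|\CC_\mu\|$ be the supremum over $\delta>0$ of the norms of $f\mapsto\CC_\delta(f\mu)$ on $L^2(\mu)$. The curvature of $\mu$ is
$$c^2(\mu)=\iiint R(x,y,z)^{-2}\,d\mu(x)\,d\mu(y)\,d\mu(z),$$
where the integrand is $0$ for collinear or coincident points. We say that $\mu$ has {\em linear growth} if $\mu(B(z,r))\leq r$ for all $z\in\C$ and $r>0$.

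Proofs of the next two theorems can be found in \cite{Tolsa-book}. In the first one, (a) and (b) are due to Tolsa \cite{Tolsa-sem} and (c) to Melnikov \cite{Melnikov}, while (d) is classical.

\begin{theorem}\label{teogam}
For compact sets $E,E_1,\dots,E_m\subset\C$ we have:
\begin{itemize}
\item[(a)] $\gamma(E)\approx\sup\mu(E)$, where $\mu$ ranges over the measures of linear growth supported on $E$ with $\|\CC_\mu\|\leq1$.
\item[(b)] $\gamma\bigl(\bigcup_iE_i\bigr)\lesssim\sum_i\gamma(E_i)$, with a constant independent of $m$.
\item[(c)] If $E$ supports a nonzero measure of linear growth and finite curvature, then $\gamma(E)>0$.
\item[(d)] $\gamma(E(\eta))\to\gamma(E)$ as $\eta\to0$.
\end{itemize}
\end{theorem}

The second one comes from \cite{NTV} and \cite{Tolsa-duke}.

\begin{theorem}\label{teoweak}
Let $\mu$ be a finite measure of linear growth, and consider the inequality
\begin{equation}\label{weak}
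\mu\bigl(\{\CC_*\nu>\lambda\}\bigr)\leq C_1\,\|\nu\|/\lambda\quad\mbox{for all finite complex measures $\nu$ and all $\lambda>0$.}
\end{equation}
If $\|\CC_\mu\|\leq1$, then \eqref{weak} holds with an absolute constant $C_1$. Conversely, \eqref{weak} implies that $\|\CC_\mu\|\leq C_2$ and $c^2(\mu)\leq C_2\,\|\mu\|$, with $C_2$ depending only on $C_1$.
\end{theorem}

Combining Theorem \ref{teogam}(a) with the first half of Theorem \ref{teoweak}, we get
\begin{equation}\label{levelset}
\gamma(F)\lesssim\|\nu\|/\lambda\qquad\mbox{for every compact set $F\subset\{\CC_*\nu>\lambda\}$.}
\end{equation}
We also need the following form of Garabedian's duality.

\begin{lemma}\label{lemgar}
Let $E\subset\C$ be compact and $\eta>0$. There is a complex measure $\nu$, with compact support disjoint from $E$, such that $\CC\nu=1$ on $E$ and $\|\nu\|\leq\gamma(E)+\eta$.
\end{lemma}

\begin{proof}
By Theorem \ref{teogam}(d), $E$ lies in the interior of a compact set $E'$ with $\gamma(E')\leq\gamma(E)+\eta$ which has connected complement and is bounded by finitely many disjoint analytic Jordan curves. By Garabedian's theorem (see \cite[Chapter I]{Garnett}), there is a function $h$, analytic outside $E'$ and continuous up to $\partial E'$, with $h(\infty)=1$ and $\frac1{2\pi}\int_{\partial E'}|h|\,ds=\gamma(E')$. Deforming the contour to a large circle, we find
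$$\frac1{2\pi i}\int_{\partial E'}\frac{h(w)}{w-z}\,dw=1\qquad\mbox{for $z\in E$.}$$
So we may take $d\nu=-\frac1{2\pi i}\,h(w)\,dw$ on $\partial E'$.
\end{proof}

\subsection{The capacities $\Gamma_{d,n}$}
Let $\RR^n_\delta\mu(x)=\int_{|x-y|>\delta}\frac{x-y}{|x-y|^{n+1}}\,d\mu(y)$. The next result is due to Volberg \cite{Volberg} for $n=d-1$, and to Prat \cite{Prat} in general.

\begin{theorem}\label{teoGam}
For compact $E\subset\R^d$, the capacity $\Gamma_{d,n}(E)$ is comparable to the supremum of $\mu(E)$ over the measures supported on $E$ such that $\mu(B(x,r))\leq r^n$ for all $x\in\R^d$, $r>0$, and
$$\sup_{\delta>0}\|\RR_\delta^n\mu\|_{L^2(\mu)}^2\leq\mu(E).$$
Moreover, $\Gamma_{d,n}\bigl(\bigcup_{i=1}^mE_i\bigr)\lesssim\sum_{i=1}^m\Gamma_{d,n}(E_i)$ for compact sets $E_i$, with a constant independent of $m$.
\end{theorem}

\section{The random construction}

Fix $0<n<d$. By an {\em $n$-capacity} we mean a function $\kappa$, from the compact subsets of $\R^d$ to $[0,\infty)$, with the following properties:
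\begin{itemize}
\item[(K1)] $\kappa(E)\leq\kappa(E')$ if $E\subset E'$.
\item[(K2)] $\kappa(x+rgE)=r^n\kappa(E)$ for all $x\in\R^d$, $r>0$, and $g\in O(d)$.
\item[(K3)] There is $A\geq1$ such that $\kappa\bigl(\bigcup_iE_i\bigr)\leq A\sum_i\kappa(E_i)$ for all finite families.
\end{itemize}
We say that $\kappa$ {\em dominates Favard length} if there is a constant $C$ such that $\Fav_n(F)\leq C\,\kappa(F')$ whenever $F$ and $F'$ are compact and $F$ lies in the interior of $F'$.

\begin{propo}\label{propmain}
Let $\kappa$ be an $n$-capacity which does not dominate Favard length. Then for every $\ve$ and $\psi$ there is an $(\ve,\psi)$-set $E$ with $\kappa(E)=0$.
\end{propo}

This section and the next one contain the proof. In both of them, $\kappa$ is as in the proposition. We first recall why skeleta preserve projections.

\begin{lemma}\label{lemskel}
Let $Q\subset\R^d$ be a closed cube and let $S$ be the union of its $n$-dimensional faces. Then $P_VS=P_VQ$ for every $V\in G(d,n)$.
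\end{lemma}

\begin{proof}
Let $p\in P_VQ$, and let $x$ be an extreme point of the compact convex set $Q\cap P_V^{-1}(p)$. Suppose that $x$ lies in the relative interior of a face of dimension larger than $n$. Since $P_V^{-1}(p)$ has dimension $d-n$, it shares with that face a segment centered at $x$, which is impossible. Hence $x\in S$.
\end{proof}

The next lemma provides the building blocks for the iteration.

\begin{lemma}\label{lemblock}
For every $\tau\in(0,1)$ there are a number $\eta\in(0,1)$ and a non-empty set $G$, which is a finite union of closed $n$-dimensional cubes with a common side length, such that
$$G(\eta)\subset B,\qquad\kappa(G(\eta))\leq\tau,\qquad|P_VB\setminus P_VG|\leq\tau\quad\mbox{for all $V\in G(d,n)$.}$$
\end{lemma}

\begin{proof}
Fix $\sigma\in(0,1/4)$ such that $\omega_n\bigl(1-(1-2\sigma)^n\bigr)\leq\tau/4$. If $x$ is uniformly distributed in $(1-\sigma)B$, then the density of $P_Vx$ is at least some $a>0$ on the set $\{q\in V:|q|\leq1-\frac32\sigma\}$. The number $a$ does not depend on $V$. Fix $T\geq1$ with $\omega_n\,e^{-aT}\leq\tau/4$.

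Since $\kappa$ does not dominate Favard length, there are compact sets $F,F'$, with $F$ in the interior of $F'$, such that
\begin{equation}\label{badpair}
\Fav_n(F)>\frac{2AT}\tau\,\kappa(F').
\end{equation}
In particular $\Fav_n(F)>0$. By rescaling we may assume that $F'\subset B$. Choose $\eta_0\in(0,1)$ with $F(2\eta_0)\subset F'$. All these objects are now fixed.

Let $r\in(0,\sigma/2)$ be a small parameter with $r^n\Fav_n(F)\leq T$, and let $m$ be an integer such that
\begin{equation}\label{eqm}
T\leq m\,r^n\Fav_n(F)\leq2T.
\end{equation}
Take independent random variables $x_1,g_1,\dots,x_m,g_m$, with $x_i$ uniform in $(1-\sigma)B$ and $g_i$ distributed according to the Haar measure of $O(d)$. Set
$$H=\bigcup_{i=1}^m(x_i+rg_iF),\qquad H'=\bigcup_{i=1}^m(x_i+rg_iF').$$
Then $H(2\eta_0r)\subset H'\subset B$. By (K2), (K3), \eqref{badpair}, and \eqref{eqm},
\begin{equation}\label{capH}
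\kappa(H')\leq A\,m\,r^n\kappa(F')\leq\tau.
\end{equation}

Next we estimate $Z(V)=|P_VB\setminus P_VH|$ for a fixed $V$. Let $p\in V$ with $|p|\leq1-2\sigma$. We have $p\in P_V(x_i+rg_iF)$ if and only if $P_Vx_i$ belongs to $p-rP_V(g_iF)$, and this set is contained in $\{|q|\leq1-\frac32\sigma\}$. Also, $|P_V(g_iF)|=|P_{g_i^{-1}V}F|$, and $g_i^{-1}V$ has law $\gamma_{d,n}$. Therefore
$$\mathbb P\bigl(p\in P_V(x_i+rg_iF)\bigr)\geq a\,r^n\Fav_n(F).$$
By independence and \eqref{eqm}, $\mathbb P(p\notin P_VH)\leq e^{-aT}$. Integrating in $p$, and recalling the choice of $\sigma$ and $T$, we obtain $\mathbb EZ(V)\leq\tau/2$.

Changing one pair $(x_i,g_i)$ changes $Z(V)$ by at most $\omega_nr^n$. By \eqref{eqm}, $mr^{2n}\leq2Tr^n/\Fav_n(F)$. So \eqref{mcd} gives
\begin{equation}\label{conc}
\mathbb P\bigl(Z(V)\geq\tau\bigr)\leq\exp(-b\,r^{-n}),
\end{equation}
with $b>0$ independent of $r$ and $V$.

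To treat all the planes at once, fix $V_0\in G(d,n)$ and take an $\eta_0r$-dense subset $\mathcal N$ of $O(d)$, for the operator norm, with $\#\mathcal N\lesssim(\eta_0r)^{-d^2}$. If $r$ is small enough, then by \eqref{conc} there is an outcome for which $Z(hV_0)<\tau$ for all $h\in\mathcal N$. We fix it. Any $W\in G(d,n)$ can be written as $W=uV$, where $V=hV_0$ with $h\in\mathcal N$, and $u\in O(d)$ satisfies $\|u-{\rm id}\|\leq\eta_0r$. Since $H\subset B$, we have $uH\subset H(\eta_0r)$. Since $P_W(uH)=uP_VH$, we deduce that
\begin{equation}\label{allW}
|P_WB\setminus P_W(H(\eta_0r))|\leq Z(V)<\tau.
\end{equation}

Finally, consider a grid of closed cubes in $\R^d$ of diameter $\eta_0r/2$. Let $G$ be the union of the $n$-dimensional faces of the cubes which meet $H(\eta_0r)$, and let $\eta=\eta_0r/2$. By Lemma \ref{lemskel}, $P_WG\supset P_W(H(\eta_0r))$ for all $W$. Moreover $G(\eta)\subset H(2\eta_0r)\subset H'$. The lemma follows from \eqref{capH} and \eqref{allW}.
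\end{proof}

\section{The iteration}\label{seciter}

We now prove Proposition \ref{propmain}. The order of the choices matters: we choose all the building blocks first, and the scales at which they are inserted afterwards.

\subsection{The blocks}
Let $\ve_0\in(0,1)$ satisfy $\ve_0\leq\ve\,\omega_n$. A further smallness condition on $\ve_0$, depending only on $d$, will appear below. Set $\Lambda_0=1$. Given $\Lambda_k\geq1$, let
\begin{equation}\label{tauk}
\tau_k=\frac{\ve_0}{2^{k+1}\Lambda_k},
\end{equation}
and let $G_k$ and $\eta_k$ be given by Lemma \ref{lemblock} with $\tau=\tau_k$. Denote by $\lambda_k$ the side length of the cubes of $G_k$. Since $G_k$ is a finite union of $n$-dimensional cubes, there is $L_k\geq1$ such that
\begin{equation}\label{sep}
\mbox{every $\rho$-separated subset of $G_k$, $0<\rho\leq1$, has at most $L_k\,\rho^{-n}$ points.}
\end{equation}
We put $\Lambda_{k+1}=L_k\Lambda_k$, and we continue by induction. We also denote by $a_k$ the integer part of $\log_2(8/\lambda_k)+2$.

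\subsection{The scales and the set $E$}
Let $r_0=1$. Since $\psi(s)\to\infty$ as $s\to0$, we can choose inductively numbers $r_{k+1}=\rho_kr_k$, with $0<\rho_k\leq\min(\eta_k,1/16)$, such that
\begin{equation}\label{eqpsi}
\psi(s)\geq2^n\Lambda_{k+1}+a_0+\dots+a_k\qquad\mbox{for all $k\geq1$ and $0<s\leq8r_k$.}
\end{equation}

Let $Y_k$ be a maximal $\rho_k$-separated subset of $G_k$. To each word $y=(y_0,\dots,y_{k-1})$ with $y_j\in Y_j$ we associate the ball
$$B_y=\overline B(x_y,r_k),\qquad x_y=\sum_{j<k}r_jy_j.$$
The empty word corresponds to $B$. The {\em children} of $B_y$ are the balls $B_{(y,y_k)}$, $y_k\in Y_k$. They may overlap. By the maximality of $Y_k$ and the inequality $\rho_k\leq\eta_k$,
\begin{equation}\label{children}
x_y+r_kG_k\subset\bigcup_{y_k\in Y_k}B_{(y,y_k)}\subset x_y+r_kG_k(\rho_k)\subset x_y+r_kG_k(\eta_k)\subset B_y.
\end{equation}
By \eqref{sep}, a word of length $k$ has at most
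\begin{equation}\label{count}
\frac{\Lambda_j}{\Lambda_k}\Bigl(\frac{r_k}{r_j}\Bigr)^n
\end{equation}
extensions of length $j\geq k$. Let $E_{y,j}$ be the union of the balls associated with these extensions, and put $E_y=\bigcap_{j\geq k}E_{y,j}$. We define $E$ as the set $E_y$ for the empty word. Then $E\subset B$ is compact, and for each $k$ it is the union of the sets $E_y$ over the words of length $k$.

\begin{lemma}
We have $\kappa(E)=0$.
\end{lemma}

\begin{proof}
By \eqref{children} and \eqref{count}, $E$ is covered by at most $\Lambda_kr_k^{-n}$ translates of $r_kG_k(\eta_k)$. Hence $\kappa(E)\leq A\,\Lambda_k\tau_k$, which tends to $0$ by \eqref{tauk}.
\end{proof}

\subsection{The projections of $E$}

\begin{lemma}\label{lemproj}
For every word $y$ of length $k$ and every $V\in G(d,n)$,
$$|P_VB_y\setminus P_VE_y|\leq\ve_0\,r_k^n.$$
In particular, $E$ satisfies {\rm (P1)}.
\end{lemma}

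\begin{proof}
By \eqref{children} and Lemma \ref{lemblock}, the projections of the children of a ball of generation $j$ cover the projection of that ball, up to a set of measure at most $\tau_jr_j^n$. So \eqref{count} gives
$$|P_VE_{y,j}\setminus P_VE_{y,j+1}|\leq\frac{\Lambda_j}{\Lambda_k}\,\tau_j\,r_k^n\leq2^{-j-1}\ve_0\,r_k^n.$$
The sets $E_{y,j}$ are compact and decreasing, and thus $P_VE_y=\bigcap_jP_VE_{y,j}$. It only remains to sum over $j\geq k$.
\end{proof}

\begin{lemma}
The set $E$ satisfies {\rm (P2)}.
\end{lemma}

\begin{proof}
Let $s<2r_1$, and let $k\geq1$ be such that $2r_{k+1}\leq s<2r_k$. Put $\rho=s/(2r_k)$, so that $\rho_k\leq\rho<1$. By \eqref{sep}, the set $G_k(\rho_k)$ can be covered by $L_k\rho^{-n}$ closed balls of radius $2\rho$. By \eqref{children} and \eqref{count}, $E$ can then be covered by
$$\Lambda_kr_k^{-n}\,L_k\rho^{-n}=2^n\Lambda_{k+1}\,s^{-n}$$
closed balls of radius $s$. By \eqref{eqpsi}, this number is at most $\psi(s)\,s^{-n}$.
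\end{proof}

\begin{lemma}
If $\ve_0$ is small enough, depending only on $d$, then $E$ satisfies {\rm (P3)}.
\end{lemma}

\begin{proof}
Let $J$ be the set of integers $j\geq0$ such that $\lambda_kr_k<2^{-j}<8r_k$ for some $k\geq0$. Each $k$ contributes at most $a_k$ integers. If $8r_{k+1}\leq r<8r_k$ with $k\geq1$, then by \eqref{eqpsi},
$$\#\{j\in J:2^{-j}\geq r\}\leq a_0+\dots+a_k\leq\psi(r).$$

Now let $x\in E$ and $r=2^{-j}$ with $j\geq0$, $j\notin J$. There is $k\geq0$ such that $8r_{k+1}\leq r\leq\lambda_kr_k$. Choose a word $y$ of length $k$ such that $x$ belongs to a child of $B_y$. The center of this child lies in an $n$-dimensional cube of $x_y+r_kG_k$, whose side length is at least $r$. So it lies in an $n$-dimensional subcube $S$ of diameter $r/4$.

Consider the children of $B_y$ which meet $S$. They cover $S$, by \eqref{children}. They are contained in $\overline B(x,r)$, because $r/4+3r_{k+1}\leq r$. Their centers are $r_{k+1}$-separated and lie in $S(r_{k+1})$, so a comparison of volumes shows that there are at most $C(r/r_{k+1})^n$ of them, with $C=C(d)$. Applying Lemma \ref{lemproj} to each of them, we get
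$$|P_V(E\cap\overline B(x,r))|\geq|P_VS|-C\ve_0\,r^n\qquad\mbox{for all $V\in G(d,n)$.}$$
We have $\Fav_n(S)\geq2c_0\,r^n$ for a constant $c_0=c_0(d)>0$, and this is our choice of $c_0$. If $C\ve_0\leq c_0$, then integration in $V$ gives $\Fav_n(E\cap\overline B(x,r))\geq c_0\,r^n$.
\end{proof}

This completes the proof of Proposition \ref{propmain}.

\section{Application to capacities, Cauchy transforms, and square functions}

\subsection{Analytic capacity}
We prove Theorem \ref{teo1}. Statements (i) and (ii) exclude each other, because of (P1). By Theorem \ref{teogam}(b), $\gamma$ is a $1$-capacity. If it dominates Favard length, then $\Fav(E)\leq C\,\gamma(E(\eta))$ for every compact set $E$ and every $\eta>0$, and (i) follows from Theorem \ref{teogam}(d). If it does not, then (ii) follows from Proposition \ref{propmain}.

\subsection{The equivalent forms of the conjecture}
Next we prove Corollary \ref{coro1}. The equivalence of (a) and (b) is contained in Theorem \ref{teo1}.

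Suppose that (b) holds. The open set $\{\CC_*\nu>\lambda\}$ is an increasing union of compact sets. So by \eqref{levelset},
\begin{equation}\label{favweak}
\Fav\bigl(\{\CC_*\nu>\lambda\}\bigr)\leq C\,\|\nu\|/\lambda
\end{equation}
for all $\nu$ and $\lambda$. Taking for $\nu$ the counting measure of the zeros of $p$, we get (c). Letting $\lambda\to\infty$, we get (d).

To prove (e), let $\mu$ be the image under $z$ of the measure $d\ell$ on $\LL$. It is finite, since $z$ is bounded. If $z(\ell)$ belongs to an open set $\Omega$, then $\ell$ meets $\Omega$. Hence $\mu(\Omega)\leq\Fav(\Omega)$. It follows that $\mu/2\pi$ has linear growth and, by \eqref{favweak}, that it satisfies \eqref{weak}. Theorem \ref{teoweak} gives $c^2(\mu)\leq C\|\mu\|$, which is (e).

\vspace{2mm}

Now we show that (c) implies (b). Let $E$ be compact, and let $\nu$ be as in Lemma \ref{lemgar}. Write $\nu=\sum_{j=1}^4i^j\nu_j$, where the $\nu_j$ are positive measures on $\supp\nu$ with $\|\nu_j\|\leq\|\nu\|$. We discard those which vanish. At each point of $E$, some $|\CC\nu_j|$ is at least $1/4$.

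For large integers $M$, choose polynomials $p_{j,M}$ of degree $\lfloor M\|\nu_j\|\rfloor$, with zeros in $\supp\nu$, whose counting measures divided by $M$ converge weakly to $\nu_j$. Since $\supp\nu$ is at positive distance from $E$, the functions $M^{-1}p_{j,M}'/p_{j,M}$ converge to $\CC\nu_j$ uniformly on $E$. So, for large $M$,
$$E\subset\bigcup_j\bigl\{|p'_{j,M}/p_{j,M}|>M/8\bigr\}.$$
By (c), $\Fav(E)\leq32\,C\|\nu\|\leq32\,C(\gamma(E)+\eta)$. As $\eta$ is arbitrary, (b) follows.

\vspace{2mm}

To see that (d) implies (a), let $\gamma(E)=0$ and put $\delta_0=1$. Using Lemma \ref{lemgar}, choose inductively measures $\nu_k$ and numbers $\delta_k\in(0,\delta_{k-1}]$, for $k\geq1$, such that
$$\CC\nu_k=1\mbox{ on }E,\qquad\|\nu_k\|\leq2^{-k}\delta_{k-1},\qquad\delta_k<\dist(E,\supp\nu_k).$$
Let $\nu=\sum_k\nu_k$. For $z\in E$ and $j\leq k$ we have $\CC_{\delta_k}\nu_j(z)=1$. Hence
$$|\CC_{\delta_k}\nu(z)-k|\leq\sum_{j>k}\frac{\|\nu_j\|}{\delta_k}\leq1.$$
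So $\CC_*\nu=\infty$ at every point of $E$. By (d), almost every line misses $E$.

\vspace{2mm}

Finally, we check that (e) implies (a). Let $\LL$ be the set of lines which meet a compact set $E$ with $\Fav(E)>0$. For $\ell=P_\theta^{-1}(te^{i\theta})\in\LL$, let $z(\ell)$ be the point of $E\cap\ell$ with least coordinate in the direction $ie^{i\theta}$. This coordinate is lower semicontinuous in $(\theta,t)$, and so $z$ is a Borel map. The image measure $\mu$ is supported on $E$ and has mass $\Fav(E)$. As above, $\mu/2\pi$ has linear growth, and by (e) it has finite curvature. By Theorem \ref{teogam}(c), $\gamma(E)>0$.

\subsection{The Jones square function}
We turn to Theorem \ref{teo2}. For compact $E\subset\C$, let $\kappa_1(E)$ be the supremum of $\mu(E)$ over the measures of linear growth supported on $E$ such that
\begin{equation}\label{jones}
\int_0^\infty\beta_\mu(x,r)^2\,\frac{dr}r\leq1\qquad\mbox{for $\mu$-a.e.\ $x$.}
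\end{equation}
Properties (K1) and (K2) are clear. Both conditions on $\mu$ are inherited by its restrictions, and so (K3) holds with $A=1$. Thus $\kappa_1$ is a $1$-capacity.

Let $K_0=[0,1]^2$, and let $K_{k+1}$ be obtained by replacing each square of $K_k$ with its four corner squares of a quarter of the side length. We denote by $\mathcal Q_k$ the family of the $4^k$ squares of $K_k$.

\begin{lemma}\label{lemcantor}
For all $N\geq1$ we have $\kappa_1(K_N)\lesssim1/N$.
\end{lemma}

\begin{proof}
Let $\mu$ be a measure of linear growth on $K_N$ which satisfies \eqref{jones}. For $Q\in\mathcal Q_k$ with $k<N$, let $t(Q)$ be the sum of the masses of the two lightest children of $Q$.

Given any three children of $Q$, each one is disjoint from the convex hull of the other two. So no line meets three children. By compactness, every line is at distance $\gtrsim4^{-k}$ from at least two of them. Consequently,
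$$\beta_\mu(x,r)^2\gtrsim4^k\,t(Q)\qquad\mbox{for $x\in Q$ and $2\cdot4^{-k}\leq r\leq4\cdot4^{-k}$.}$$
Set
$$e_k=4^k\sum_{Q\in\mathcal Q_k}\mu(Q)^2,\qquad b_k=4^k\sum_{Q\in\mathcal Q_k}\mu(Q)\,t(Q).$$
Integrating \eqref{jones} with respect to $\mu$, we get $\sum_{k<N}b_k\lesssim\|\mu\|$.

The squares of the masses of the two heaviest children of $Q$ add up to at least
$$\tfrac12\bigl(\mu(Q)-t(Q)\bigr)^2\geq\tfrac12\,\mu(Q)^2-\mu(Q)\,t(Q).$$
Therefore $e_{k+1}\geq2e_k-4b_k$. By linear growth, $e_N\lesssim\|\mu\|$. Summing over $k$, we deduce that
$$\sum_{k<N}e_k\leq e_N+4\sum_{k<N}b_k\lesssim\|\mu\|.$$
On the other hand, $e_k\geq\|\mu\|^2$ by the Cauchy-Schwarz inequality. Hence $\|\mu\|\lesssim1/N$.
\end{proof}

Bateman and Volberg \cite{BV} proved that $\Fav(K_N)\gtrsim(\log N)/N$. Let $F_N$ be obtained from $K_N$ by shrinking each square by a factor $1/2$ about its center. Then $F_N$ lies in the interior of $K_N$. If the intervals of a finite family are doubled about their centers, the length of their union at most doubles. So $\Fav(F_N)\geq\frac12\Fav(K_N)$, and by Lemma \ref{lemcantor},
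$$\Fav(F_N)\gtrsim(\log N)\,\kappa_1(K_N).$$
Thus $\kappa_1$ does not dominate Favard length. By Proposition \ref{propmain}, there is an $(\ve,\psi)$-set $E$ with $\kappa_1(E)=0$.

Suppose that the conclusion of Theorem \ref{teo2} fails for some measure $\mu$ on $E$. Then there are $M<\infty$ and a compact set $F\subset E$ with $\mu(F)>0$ on which both terms in the statement are at most $M$. It follows that $\mu(F\cap B(z,r))\leq2Mr$ for all $z\in\C$ and $r>0$. Also, $\beta_\mu(x,r)^2\leq\|\mu\|/r$, so the integral of $\beta_\mu(x,r)^2\,dr/r$ over $r>1$ is at most $\|\mu\|$. Hence a small multiple of $\mu|_F$ has linear growth and satisfies \eqref{jones}. This contradicts $\kappa_1(E)=0$, and proves Theorem \ref{teo2}.

\subsection{The capacities $\Gamma_{d,n}$}
By Theorem \ref{teoGam}, $\Gamma_{d,n}$ is an $n$-capacity. Theorem \ref{teo3} then follows in the same way as Theorem \ref{teo1}, once we know that
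\begin{equation}\label{outer}
\lim_{\eta\to0}\Gamma_{d,n}(E(\eta))\lesssim\Gamma_{d,n}(E).
\end{equation}

To check this, take measures $\mu_j$ on $E(1/j)$ as in Theorem \ref{teoGam}, with $\|\mu_j\|\gtrsim\Gamma_{d,n}(E(1/j))$. After passing to a subsequence, they converge weakly to a measure $\mu$ on $E$. This measure satisfies the same growth condition, and $\|\mu\|=\lim_j\|\mu_j\|$.

Let $\widetilde\RR_\delta^n$ be defined like $\RR^n_\delta$, with a continuous radial cutoff which vanishes for $|x-y|\leq\delta/2$ and equals $1$ for $|x-y|\geq\delta$. By the growth condition, $|\widetilde\RR_\delta^n\mu_j-\RR_\delta^n\mu_j|\lesssim1$ everywhere, and likewise for $\mu$. For fixed $\delta$, the quantity $\|\widetilde\RR_\delta^n\mu_j\|^2_{L^2(\mu_j)}$ is the integral of a continuous function against $\mu_j\times\mu_j\times\mu_j$, so it passes to the limit. Hence $\|\RR_\delta^n\mu\|_{L^2(\mu)}^2\lesssim\|\mu\|$ uniformly in $\delta$. A small multiple of $\mu$ is therefore admissible for $E$ in Theorem \ref{teoGam}, and \eqref{outer} follows.

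\begin{remark}
The construction does not allow $\ve=0$ in (P1). We do not know whether a compact set which meets {\em every} line through a disc must have positive analytic capacity, nor whether this special case implies \eqref{qual}.
\end{remark}

\end{document}
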